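\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Profiling over complex nuisance parameters:\\
dimension-free tests of curved and singular hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
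\maketitle
\onehalfspacing

\begin{abstract}
We study tests of the hypothesis that a $p$-dimensional normal mean belongs to
an algebraic or analytic set of codimension $q$. When the set is strongly curved
or singular, as under weak identification, the minimum distance statistic can
need $p$ degrees of freedom in place of $q$, and the general finite-sample
reduction that is available requires a bound on the curvature. We show that no
such condition is needed if the nuisance parameters are allowed to be complex
and the data are given an artificial imaginary part. First, for any weight
$\omega\in(0,1]$ on that part, the upper tail of the resulting profile statistic
is bounded by that of $\chi^2_q+\omega\chi^2_q$, in every dimension and at every
null point. Second, as $\omega\to0$ the test attains the limiting power of the
likelihood ratio test at regular points. This requires only $p=o(n)$, where $n$
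is the sample size, and no test can do without that condition. Third, the
confidence set for a polynomial is, at every parameter value, no wider in mean
square than a dimension-free multiple of the standard deviation of the unbiased
estimator. In instrumental variables regression with an arbitrary error
covariance, we obtain subvector tests that are valid at any instrument strength
and whose critical values do not grow with the number of nuisance coefficients
when the degree of overidentification is fixed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many hypotheses confine a vector of reduced-form parameters to a curved set. A
subvector hypothesis in instrumental variables regression says that a matrix has
reduced rank, a hypothesis about an indirect effect fixes a product of
coefficients, and factor models and structural vector autoregressions impose
polynomial relations among moments. Chi-squared approximations treat the set as
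flat on the scale of the sampling error. They fail near singular points, where
nuisance parameters are weakly identified. They also fail at regular points if
there are many nuisance parameters.

Let $X\sim\rN_p(\mu,\Sigma)$, and consider the hypothesis $\mu\in V_0$. The set
$V_0\subseteq\R^p$ may be given by $q$ equations $f(\mu)=0$, or as the range of a
map $\lambda\mapsto\mu(\lambda)$, where $\lambda$ is a nuisance parameter of
dimension $p-q$. The likelihood ratio, or minimum distance, statistic is
\begin{equation}\label{eq:real}
 T^{\mathrm r}=\inf_{a\in V_0}(X-a)^\tsp\Sigma^{-1}(X-a).
\end{equation}
Its null distribution is $\chi^2_q$ if $V_0$ is affine. In general it is only
bounded by $\chi^2_p$, which is the bound behind projection methods. A small
sphere shows that this cannot be improved, even when $q=1$.

The problem we consider is whether the $p-q$ degrees of freedom spent on
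nuisance parameters can be recovered with no assumption on curvature or
identification. We ask for a statistic $T$, and a critical value $c$ that depends
neither on $p$ nor on the shape of $V_0$, such that
\begin{equation}\label{eq:level}
 \sup_{\mu\in V_0}\pr_\mu(T>c)\le\alpha,
\end{equation}
and such that the test has the limiting power of the $\chi^2_q$ test where $V_0$
is regular. To our knowledge this has been open, even for a single polynomial
equation.

The closest result is due to \citet{AM16}. They bound the distribution of
\eqref{eq:real} in terms of the maximal curvature of $V_0$. The bound tends to
$\chi^2_p$ as the curvature grows, and they observe (p.~1260) that in linear
instrumental variables regression it amounts to projection. In that model
\citet{GKMC12} recover the nuisance degrees of freedom under homoskedasticity,
and \citet{GKM24} under an approximate Kronecker structure, but the plug-in test
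can overreject for other covariances \citep{Lee15}. The subvector score test of
\citet{LB26} also assumes homoskedasticity. Two-step methods
\citep{CZ11,Andrews17,Andrews18} allow general covariances and can be efficient
under strong identification. They search over a preliminary confidence region
for the nuisance parameter, and their theory is asymptotic with the dimension
fixed. For polynomial restrictions, likelihood ratio and Wald statistics have
nonstandard limits at singular points \citep{Drton09,DX16}, and the Wald
statistic can diverge under the null \citep{DRZ25}. \citet{SDL24} restore
asymptotic validity by means of incomplete $U$-statistics, and \citet{BN26}
construct uniformly valid minimum distance intervals near points where a
gradient vanishes.

Our starting point is the treatment of boundaries by \citet{SE26}. They restore
the chi-squared limit of a profile score statistic by profiling over a larger
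nuisance set, whose added points need not correspond to distributions. High
curvature acts much like a boundary. As $K\to\infty$, the parabola
$\mu_2=K\mu_1^2$ collapses to a half-line, and no real value of $\mu_1$ reaches
the missing half. Imaginary values do. We therefore take the extended set to be
the set $V$ of complex solutions. We also add to $X$ an imaginary part that is
pure noise, and give that part a weight $\omega$ in the distance to $V$. There are
three main results.

First, Theorem~\ref{thm:level} gives \eqref{eq:level} for every algebraic or
analytic hypothesis, with a critical value from $\chi^2_q+\omega\chi^2_q$. The
weight is arbitrary and may vary over $V$. Corollaries~\ref{cor:asym}
and~\ref{cor:nonrandom} cover estimated covariances and remove the randomization.

Second, Theorem~\ref{thm:power} shows that the weight can tend to zero, so that
no power is lost at regular points. With sample size $n$, this holds as soon as
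$p/n\to0$ (Corollary~\ref{cor:regular}). Proposition~\ref{prop:sphere} shows that
no test can do without this condition, and that tests based on \eqref{eq:real}
can break down already when $p$ is large compared with $n^{1/2}$. The same
threshold $p=o(n)$ is known in efficient estimation of very smooth functionals
\citep{KZ21}.

Third, Proposition~\ref{prop:length} bounds the width of the confidence set for an
entire function of $\mu$. The bound holds at every $\mu$, including singular
points, and the dimension does not appear in it except through a variance.

The main tool is the decomposition of the complex normal distribution that
\citet{Klartag18} obtained from the stochastic localization of \citet{Eldan13}.
When $\omega=1$ and $V$ is the zero set of $q$ entire functions,
Theorem~\ref{thm:level}(i) is Klartag's inequality for tubular neighborhoods,
read as a statement about a test. That test is not efficient. The weighted bound,
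its extension to general analytic sets, and the results on power and width are
the new parts. Imaginary noise has been used to remove bias in measurement error
models \citep{Stefanski89,SC95}, and downweighting part of a statistic recalls
the linear combination tests used by \citet{Andrews18}.

Section~\ref{sec:examples} treats a sphere and instrumental variables regression.
The results in growing dimension assume normality and a known covariance. We do
not study computation, which involves a nonconvex minimization, as it does for
\eqref{eq:real}.

\section{Uniform validity of the complex profile statistic}\label{sec:valid}

\subsection{Model and statistics}\label{sec:model}

We write $|\cdot|$ for the Euclidean norm of a real or complex vector and
$\|\cdot\|$ for the operator norm. The transpose $z^\tsp$ involves no
conjugation, and $z^*$ is the conjugate transpose. Throughout, $\Sigma$ is
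positive definite and $G=G_1+iG_2$, where $G_1$ and $G_2$ are independent
$\rN_p(0,I_p)$ vectors. An analytic set is a closed subset of $\C^p$ that is
locally the common zero set of finitely many holomorphic functions.

\begin{assumption}\label{as:V}
The null set $V_0$ is contained in an analytic set $V\subseteq\C^p$ whose
irreducible components all have complex codimension at most $q$, where
$1\le q\le p$.
\end{assumption}

Assumption~\ref{as:V} is a condition on the form of the hypothesis and places no
restriction on the true mean. It holds in each of the following cases.
\begin{enumerate}
\item[(a)] $V$ is the zero set of an entire map $f:\C^p\to\C^q$.
\item[(b)] $V$ is the closure of the set of zeros of a rational map $f$ with
values in $\C^q$.
\item[(c)] $V$ is the closure of the range of a rational map
$\lambda\mapsto\mu(\lambda)$, with $\lambda$ complex, whose Jacobian has rank at
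least $p-q$ at some point.
\end{enumerate}
These are standard facts about dimension \citep{Chirka89}. In (b) and (c) the
Euclidean and Zariski closures agree \citep[Theorem~2.33]{Mumford76}. The
Jacobian may have any rank at the true parameter, and inequality constraints on
$\lambda$ are simply dropped.

Write $X=\mu+\Sigma^{1/2}G_1$, let the statistician draw $G_2$, and put
$Z=X+i\Sigma^{1/2}G_2$. For $\omega\in(0,1]$, define the norm
$|z|_\omega=(|\re z|^2+\omega|\im z|^2)^{1/2}$. The complex profile statistic is
\begin{equation}\label{eq:T}
 T_\omega=\inf_{a\in V}|\Sigma^{-1/2}(Z-a)|_\omega^2 .
\end{equation}
In case (c) this is an infimum over complex values of $\lambda$. Replacing $X$
and $V$ by $\Sigma^{-1/2}X$ and $\Sigma^{-1/2}V$ leaves Assumption~\ref{as:V}
intact, so we take $\Sigma=I_p$ whenever convenient.

The imaginary noise cannot be left out. If $V=\{z:z^\tsp z=0\}$ and $p\ge2$, the
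squared distance from a real $X$ to $V$ is $|X|^2/2$. At $\mu=0$ this is
distributed as $\chi^2_p/2$, although $q=1$.

Let $\chi^2_q+\omega\chi^2_q$ denote a sum with independent terms. For
$\omega\in[0,1]$, our critical value is
\begin{equation}\label{eq:c}
 c_\alpha(\omega)=\max\bigl\{\text{the $(1-\alpha)$-quantile of }
 \chi^2_q+\omega\chi^2_q,\ \ q(1+\omega)+2\bigr\}.
\end{equation}
It is continuous and nondecreasing in $\omega$. If $\alpha\le0.08$, then
$c_\alpha(0)=\chi^2_{q,1-\alpha}$ and $c_\alpha(1)=\chi^2_{2q,1-\alpha}$; see
Appendix~\ref{app:valid}. For one restriction at level $0.05$, the critical value
thus lies between $3.84$ and $5.99$.

\subsection{Chi-squared bounds and uniform level}\label{sec:bounds}

The proof of validity has two steps. The first writes the law of $Z$ as a mixture
of normal distributions of rank at most $q$ that are centered on $V$. A point of
an analytic set is regular if the set is a complex manifold near it.

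\begin{lemma}\label{lem:local}
Let $V\subseteq\C^p$ be an irreducible analytic set of codimension at most $q$,
and let $\mu$ be a regular point of $V$, not necessarily real. There are a random
point $a\in V$ and a random Hermitian matrix $A$, jointly independent of $G$,
such that $0\preceq A\preceq I_p$, the rank of $A$ is at most $q$, and
$a+A^{1/2}G$ has the same distribution as $\mu+G$.
\end{lemma}

\citet[Section~3]{Klartag18} proves this for a smooth set that is cut out by
exactly $q$ equations. Sets defined by rank conditions are generally neither
smooth nor of that form. Appendix~\ref{app:valid} adapts his construction to
cover them.

The components of the mixture can point in any complex direction, and the norm
$|\cdot|_\omega$ is not invariant under unitary maps. The second step shows that
real directions are least favorable in the upper tail. For independent standard
normal $\xi_j$ and $\zeta_j$, let
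\[
 W_u=\sum_{j=1}^q\{u_j\xi_j^2+(1+\omega-u_j)\zeta_j^2\},\qquad
 H_\omega(x)=\max_{u\in[(1+\omega)/2,\,1]^q}\pr(W_u>x).
\]
In particular, $H_1(x)=\pr(\chi^2_{2q}>x)$ for every $x$.

\begin{lemma}\label{lem:tail}
Let $\omega\in(0,1]$.
\begin{enumerate}
\item[(i)] If $A$ is a nonrandom Hermitian matrix of rank at most $q$ with
$0\preceq A\preceq I_p$, then $\pr(|A^{1/2}G|_\omega^2>x)\le H_\omega(x)$ for
every $x$.
\item[(ii)] If $x\ge q(1+\omega)+2$, then
$H_\omega(x)=\pr(\chi^2_q+\omega\chi^2_q>x)$. Hence
$H_\omega\{c_\alpha(\omega)\}\le\alpha$.
\end{enumerate}
\end{lemma}

The proof is also in Appendix~\ref{app:valid}. For part (ii) we differentiate
with respect to the weights, a method of \citet{SB03}.

\begin{theorem}\label{thm:level}
Suppose Assumption~\ref{as:V} holds and $\mu\in V_0$.
\begin{enumerate}
\item[(i)] For every $\omega\in(0,1]$ and every $x$,
$\pr(T_\omega>x)\le H_\omega(x)$. In particular, \eqref{eq:level} holds with
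$T=T_\omega$ and $c=c_\alpha(\omega)$.
\item[(ii)] For any Borel function $\omega:V\to(0,1]$, the statistic
\[
 D=\inf_{a\in V}\Bigl[\,|\Sigma^{-1/2}(Z-a)|_{\omega(a)}
 -c_\alpha\{\omega(a)\}^{1/2}\Bigr]
\]
satisfies $\pr(D>0)\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Sigma=I_p$, and regard $T_\omega$ and $D$ as functions of $Z=\mu+G$. Let
$V'$ be an irreducible component of $V$ that contains $\mu$. Suppose first that
$\mu$ is a regular point of $V'$, and apply Lemma~\ref{lem:local} to $V'$. We may
then assume $Z=a+A^{1/2}G$. Using this $a$ in the two infima gives
\[
 T_\omega\le|A^{1/2}G|^2_\omega,\qquad
 D\le|A^{1/2}G|_{\omega(a)}-c_\alpha\{\omega(a)\}^{1/2}.
\]
Both claims follow from Lemma~\ref{lem:tail} on conditioning on $(a,A)$.

The argument did not use that $\mu$ is real. If $\mu$ is singular, choose regular
points $\mu_j\to\mu$ of $V'$, which is possible because regular points are dense.
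The functions $T_\omega^{1/2}$ and $D$ are $1$-Lipschitz in $Z$, so the sets
$\{T_\omega>x\}$ and $\{D>0\}$ are open. By Fatou's lemma, their probabilities
under $\mu+G$ are at most the lower limits of those under $\mu_j+G$.
\end{proof}

If $V_0$ is a real affine subspace of codimension $q$ and $V$ is its
complexification, then $T_\omega\sim\chi^2_q+\omega\chi^2_q$. The bound is
therefore attained in the range of Lemma~\ref{lem:tail}(ii). Part (ii) of the
theorem lets the weight adapt to the strength of identification at no cost in
level, and we use it in Section~\ref{sec:iv}.

\subsection{Estimated covariances and nonrandomized tests}\label{sec:feasible}

Because the bound does not involve the shape of $V$, it passes to approximately
normal statistics with no condition on the sequence of null sets or means.

\begin{corollary}\label{cor:asym}
Fix $p$ and $q$. Let $V_n$ be nonrandom sets as in Assumption~\ref{as:V}, let
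$\mu_n\in V_n\cap\R^p$, and let $\omega_n\in(0,1]$. Suppose
$X_n-\mu_n\rightsquigarrow\rN_p(0,\Sigma)$ and $\hat\Sigma_n\to\Sigma$ in
probability. If $T_n$ is \eqref{eq:T} computed from $X_n$, $\hat\Sigma_n$, $V_n$,
$\omega_n$ and an independent $G_2$, then
$\limsup_n\pr\{T_n>c_\alpha(\omega_n)\}\le\alpha$.
\end{corollary}

The proof is in Appendix~\ref{app:valid}. The dependence on $G_2$ can be removed
by the device used to aggregate randomized $p$-values \citep{MMB09}.

\begin{corollary}\label{cor:nonrandom}
Under Assumption~\ref{as:V}, let $\veps\in(0,1)$ and
$\pi(X)=\pr\{T_\omega>c_{\alpha(1-\veps)}(\omega)\mid X\}$. The nonrandomized
test that rejects when $\pi(X)\ge1-\veps$ has level $\alpha$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:level} gives $\E\,\pi(X)\le\alpha(1-\veps)$ under the null, and
Markov's inequality applies.
\end{proof}

\section{Power and width}\label{sec:power}

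We now show that extending the null set costs nothing, to first order, where the
set is nearly flat. Take $\Sigma=I_p$ and fix $q$. The dimension $p$, the set
$V_n$, the weight $\omega_n$ and the true mean $\mu_n\in\R^p$ may all depend on
$n$, and $\mu_n$ need not satisfy the null. The benchmark is the power function
\[
 \beta_q(\delta)=\pr\{\chi^2_q(\delta^2)>\chi^2_{q,1-\alpha}\}
\]
of the likelihood ratio test of an affine hypothesis at distance $\delta$. A set
$B\subseteq\C^p$ is circled if $e^{it}B=B$ for all real $t$.

\begin{assumption}\label{as:flat}
There are open, convex, circled sets $B_n$ with $\pr(G\in B_n)\to1$, numbers
$R_n,\eta_n>0$, vectors $\delta_n\in\R^q$ and real $q\times p$ matrices $L_n$ with
$L_nL_n^\tsp=I_q$ for which the following holds. On $B_n+\{w:|w|<R_n\}$ there is a
holomorphic map $g_n$ into $\C^q$, with $g_n(0)=0$ and $\|g_n'\|\le\eta_n$, such
that
\[
 \mu_n+z\in V_n\quad\Longleftrightarrow\quad\delta_n+L_nz+g_n(z)=0 .
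\]
Moreover, $\eta_n^2/\omega_n\to0$ and $R_n^2\omega_n\to\infty$.
\end{assumption}

Assumption~\ref{as:flat} asks that the tangent spaces of $V_n$ vary little over
the region where the noise falls. It does not ask that the nonlinear term $g_n$
be uniformly small there. That term can be as large as $\eta_np^{1/2}$, and with
real noise it produces a bias of this order. With complex noise it has mean zero.

\begin{theorem}\label{thm:power}
Suppose Assumption~\ref{as:flat} holds. If $(\delta_n)$ is bounded, then
\[
 T_{\omega_n}=|\delta_n+L_nG_1|^2+\omega_n|L_nG_2|^2+o_p(1).
\]
If in addition $\omega_n\to0$, $|\delta_n|\to\delta$ and $\alpha\le0.08$, then
$\pr\{T_{\omega_n}>c_\alpha(\omega_n)\}\to\beta_q(\delta)$. If
$|\delta_n|\to\infty$, the power tends to one.
\end{theorem}

The proof is in Appendix~\ref{app:power}. When $\omega_n\to0$, the leading term
depends on $X$ only. Under the conditions of the second claim, the test of
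Corollary~\ref{cor:nonrandom} therefore has the limiting power of the benchmark
at level $\alpha(1-\veps)$, for any fixed $\veps$.

The next result verifies Assumption~\ref{as:flat} at regular points. It uses the
same weight for every hypothesis.

\begin{corollary}\label{cor:regular}
Let $\mu_n=n^{1/2}\theta_n$, let $K$ be a constant, and suppose that on the complex
ball of radius $1/K$ about $\theta_n$, the set $n^{-1/2}V_n$ is the zero set of a
holomorphic map $f_n$ into $\C^q$ that is real at real points. Put
$F_n=f_n'(\theta_n)$. Suppose the $q$ singular values of $F_n$ are at least $1/K$,
and $\|f_n'(\theta)-F_n\|\le K|\theta-\theta_n|$ on the ball. If $p/n\to0$ and
$\omega_n=(p/n)^{1/3}$, then Assumption~\ref{as:flat} holds with
\[
 |\delta_n|^2=n\,f_n(\theta_n)^\tsp(F_nF_n^\tsp)^{-1}f_n(\theta_n).
\]
\end{corollary}

This is the noncentrality parameter of the Wald and likelihood ratio tests in the
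regular theory with fixed $p$. Together, Theorem~\ref{thm:level} and
Corollary~\ref{cor:regular} answer the question of Section~\ref{sec:intro} for
hypotheses that satisfy Assumption~\ref{as:V}.

The method remains informative where Assumption~\ref{as:flat} fails. Let
$f:\C^p\to\C$ be entire and real on $\R^p$, let $T_1(\psi)$ be \eqref{eq:T} with
$\omega=1$ and $V=\{f=\psi\}$, and define
\[
 C(\alpha)=\{\psi\in\R:T_1(\psi)\le2\log(1/\alpha)\},\qquad
 v(\sigma)=\sum_{\nu\ne0}\sigma^{2|\nu|}\frac{\{\partial^\nu f(\mu)\}^2}{\nu!}.
\]
The sum is over multi-indices. For a polynomial $f$, expanding in Hermite
polynomials shows that $v(\sigma)$ is the variance of the unique unbiased
estimator of $f(\mu)$ from an $\rN_p(\mu,\sigma^2I_p)$ observation.

\begin{proposition}\label{prop:length}
For every $p$ and every $\mu\in\R^p$, $\pr\{f(\mu)\in C(\alpha)\}\ge1-\alpha$ and
\[
 \E\sup_{\psi\in C(\alpha)}\{\psi-f(\mu)\}^2\le v(2)/\alpha,
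\]
where the supremum of an empty set is zero. If $f$ is a polynomial of degree $d$,
then $v(2)\le4^dv(1)$.
\end{proposition}

For comparison, Chebyshev's interval around the unbiased estimator has squared
half-length $v(1)/\alpha$. That interval is not available in practice, since
$v(1)$ depends on $\mu$. The proof is in Appendix~\ref{app:power}.

\section{Examples}\label{sec:examples}

\subsection{A sphere}\label{sec:sphere}

Let $X\sim\rN_p(n^{1/2}\theta,I_p)$, and consider the hypothesis $|\theta|=1$. Its
extension is the complex quadric $V_n=\{z:z^\tsp z=n\}$, and $q=1$. Every null
point is regular, so the example isolates the effect of the dimension.

\begin{proposition}\label{prop:sphere}
Let $\alpha\le0.08$, and consider alternatives with $|\theta|=1+\delta n^{-1/2}$.
\begin{enumerate}
\item[(i)] If $p/n\to0$, the test based on $T_{\omega_n}$ with
$\omega_n=(p/n)^{1/3}$ has power tending to $\beta_1(|\delta|)$, uniformly over
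these alternatives.
\item[(ii)] If $p/n\to0$ and $p^2/n\to\infty$, every level $\alpha$ test that
compares $T^{\mathrm r}$ with a nonrandom critical value has limiting power below
$\alpha$ when $\delta<0$.
\item[(iii)] If $p/n\to\kappa\in(0,\infty)$ and $\delta>0$, then for every
sequence of level $\alpha$ tests, the upper limit of the minimum power over
$|\theta|=1\pm\delta n^{-1/2}$ is at most
$\beta_1\{\delta(1+\kappa/2)^{-1/2}\}$, which is less than $\beta_1(\delta)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:sphere}. By part (iii), the condition
$p/n\to0$ in Corollary~\ref{cor:regular} cannot be relaxed, whatever test is used.
Part (ii) covers critical values computed from the curvature. It shows that the
gain in part (i) cannot be had by recalibrating the real statistic.

\subsection{Instrumental variables regression}\label{sec:iv}

Consider the equation $y=Y\psi+W\gamma+e$ with $k$ instruments, where
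$\gamma\in\R^m$ is a nuisance parameter and $1\le m<k$. To test $\psi=\psi_0$, let
$X$ be the $k\times(m+1)$ matrix of scaled cross-products of the instruments with
$(y-Y\psi_0,W)$. In the usual normal approximation, $\operatorname{vec}X$ has mean
$\operatorname{vec}\mu$ and covariance $\Sigma$. The matrix $\Sigma$ is
unrestricted, which allows for heteroskedasticity, clustering and serial
correlation. Under the null, $\mu(1,-\gamma^\tsp)^\tsp=0$ for some $\gamma$.

Let $V$ be the set of complex $k\times(m+1)$ matrices of rank at most $m$. It is
irreducible, has codimension $q=k-m$, and contains every null mean. The statistic
\eqref{eq:T} is a continuously updated criterion with a complex coefficient. Let
$r(\gamma)\in\R^{2k}$ stack the real and imaginary parts of
$Z(1,-\gamma^\tsp)^\tsp$, and let $\Omega(\gamma)$ be its covariance matrix,
computed as if $\im Z$ had covariance $\Sigma/\omega$. Generalized least squares
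gives
\[
 T_\omega=\inf_{\gamma\in\C^m}r(\gamma)^\tsp\Omega(\gamma)^{-1}r(\gamma).
\]
By Theorem~\ref{thm:level}, the test with critical value $c_\alpha(\omega)$ has
level $\alpha$ for every $\Sigma$ and at every instrument strength.
Corollary~\ref{cor:asym} gives the same conclusion asymptotically when $\Sigma$ is
estimated. With $k=m+1$ and $\alpha=0.05$, the critical value is at most $5.99$,
however large $m$ is. Projection uses $\chi^2_{m+1,0.95}$.

The weight can be chosen without knowing the strength of the instruments. Write
$\sigma_m(\cdot)$ for the $m$th largest singular value, and use
Theorem~\ref{thm:level}(ii) with
\begin{equation}\label{eq:adapt}
 \omega(a)=\min\bigl[1,\ \{k/\sigma_m(\re a)^2\}^{1/3}\bigr].
\end{equation}
To describe the power, let $w_n$ be a unit right singular vector of $\mu_n$ for
its smallest singular value. Let the $q$ columns of $U_n$ be an orthonormal basis
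for the complement of the first $m$ left singular vectors. Put
$b_n=U_n^\tsp\mu_nw_n$, and let $\Omega_n$ be the covariance matrix of
$U_n^\tsp Xw_n$.

\begin{proposition}\label{prop:iv}
Let $q=k-m$ be fixed, with $m$ possibly growing, and let $\alpha\le0.08$. Suppose
the eigenvalues of $\Sigma$ lie in $[1/K,K]$ for a constant $K$. If
$\sigma_m(\mu_n)^2/k\to\infty$ and $b_n^\tsp\Omega_n^{-1}b_n\to\delta^2$, then the
test of Theorem~\ref{thm:level}(ii) with weight \eqref{eq:adapt} has power tending
to $\beta_q(\delta)$.
\end{proposition}

The limit is the power of the chi-squared test based on $U_n^\tsp Xw_n$, which
would require the singular vectors of $\mu_n$ to be known. The proof is in
Appendix~\ref{app:iv}.

One can also obtain the degrees of freedom of the Wald test. Let $X$ now hold the
cross-products of the instruments with $(y,Y,W)$, let $\Sigma$ be known, and
suppose $k\ge m+\dim\psi$. The two-step efficient method of moments estimator
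$\hat\psi(X)$ is a rational function of $X$, homogeneous of degree zero. Let $V$
be the closure of $\{z:\hat\psi(z)=\psi_0\}$, which falls under case (b) of
Section~\ref{sec:model} with $q=\dim\psi$. The set contains every null mean whose
first-stage matrix has full rank, because the estimator is exact at such means.
It contains the other null means because they are limits of these. Hence the test
has level $\alpha$ at every instrument strength. With $k$ fixed and strong
instruments, Corollary~\ref{cor:regular} applies to $\hat\psi-\psi_0$, after
standardizing by $\Sigma$. The test then has the limiting local power of the Wald
test based on the efficient estimator.

\appendix
\numberwithin{equation}{section}

\section{Proofs}

We use Anderson's inequality in the following form: increasing the covariance
matrix of a centered normal vector cannot increase the probability of a symmetric
convex set \citep{Anderson55}.

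\subsection{Proofs for Section~\ref{sec:valid}}\label{app:valid}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume the codimension is exactly $q$. If $q=p$, take $a=\mu$ and $A=I_p$.
Otherwise, let $M$ be the set of regular points of $V$, a complex manifold of
dimension $p-q$, and write $\mathcal T_a$ for its tangent space at $a$. For
$a\in M$ and a positive definite Hermitian $A$, let $P(a,A)$ be the orthogonal
projection onto $A^{-1/2}\mathcal T_a$, and put $C(a,A)=A^{1/2}P(a,A)$. This
matrix is smooth in $(a,A)$ and has range $\mathcal T_a$. Let $\mathcal W$ be a
process in $\C^p$, independent of $G$, whose real and imaginary parts are
independent standard Brownian motions. Consider the system
\begin{equation}\label{eq:sde}
 \dd a_t=C_t\,\dd\mathcal W_t,\qquad \dd A_t=-C_tC_t^*\,\dd t,\qquad
 a_0=\mu,\quad A_0=I_p,
\end{equation}
where $C_t=C(a_t,A_t)$.

We first show that \eqref{eq:sde} can be solved with $a_t\in M$. The
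unconjugated covariations $[a^j,a^l]_t$ vanish, so It\^o's formula for a
holomorphic $F$ has no second-order term:
\begin{equation}\label{eq:ito}
 \dd F(a_t)=F'(a_t)C_t\,\dd\mathcal W_t .
\end{equation}
Near any of its points, $M$ is the zero set of a holomorphic submersion $F$.
Extend the coefficients to a neighborhood by setting $\mathcal T_a=\ker F'(a)$.
The extended system has a unique local solution, and $F(a_t)$ is constant by
\eqref{eq:ito}, so the solution stays in $M$. Different extensions agree on $M$.
By uniqueness, the local solutions join into one solution up to a maximal time
$\tau$.

Next we show that $\tau=\infty$. Since $0\preceq C_tC_t^*\preceq A_t$, the matrix
$A_t$ is nonincreasing and $e^tA_t$ is nondecreasing. Thus
$e^{-t}I_p\preceq A_t\preceq I_p$ and $\int_0^\tau\tr(C_tC_t^*)\,\dd t\le p$. It
follows that $(a_t,A_t)$ converges almost surely as $t\uparrow\tau$, and the limit
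$a_\tau$ lies in the closed set $V$. On $\{\tau<\infty\}$ the limit of $A_t$ is
positive definite, so maximality forces $a_\tau\in V\setminus M$. The singular set
$V\setminus M$ is analytic and does not contain $\mu$. By Cartan's Theorem~A
\citep[Chapter~VIII]{GR65}, there is an entire function $\Delta$ that vanishes on
it and has $\Delta(\mu)\ne0$. By \eqref{eq:ito}, $\Delta(a_t)$ is a conformal local
martingale, and hence a time change of a planar Brownian motion started at
$\Delta(\mu)$ \citep[Section~V.2]{RY99}. The new clock is finite at $\tau$,
because $\Delta'$ is bounded along the convergent path. On $\{\tau<\infty\}$ this
Brownian motion therefore hits the origin, which has probability zero.

Let $(a,A)$ be the limit of $(a_t,A_t)$ as $t\to\infty$. Then $a\in V$ and
$0\preceq A\preceq I_p$. Write $\ell_t$ for the $(q+1)$th largest eigenvalue of
$A_t$. The range of $P(a_t,A_t)$ has dimension $p-q$, so it contains a unit vector
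in the span of the leading $q+1$ eigenvectors of $A_t$. Consequently
\[
 -\frac{\dd}{\dd t}\tr A_t=\tr\{P(a_t,A_t)A_t\}\ge\ell_t,
\]
and $\int_0^\infty\ell_t\,\dd t\le p$. As $\ell_t$ is nonincreasing, it tends to
zero, and $A$ has rank at most $q$.

Finally, fix $u\in\C^p$. The quadratic variation of $\re(u^*a_t)$ is
$\int_0^t|C_s^*u|^2\,\dd s=|u|^2-u^*A_tu$. Hence
$\exp\{i\re(u^*a_t)-u^*A_tu/2\}$ is a bounded martingale, and
\[
 \E\exp\{i\re(u^*a)-u^*Au/2\}=\exp\{i\re(u^*\mu)-|u|^2/2\}.
\]
The two sides are the characteristic functions of $a+A^{1/2}G$ and $\mu+G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For (i), choose a complex $p\times q$ matrix $U$ with $U^*U=I_q$ whose range
contains that of $A$, so that $A\preceq UU^*$. Let $g\in\C^q$ have independent
standard normal real and imaginary parts. Applying Anderson's inequality in
$\R^{2p}$ gives $\pr(|A^{1/2}G|^2_\omega>x)\le\pr(|Ug|_\omega^2>x)$. For every
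complex vector $z$,
\[
 |z|^2_\omega=\frac{1+\omega}{2}\,z^*z+\frac{1-\omega}{2}\re(z^\tsp z).
\]
The matrix $U^\tsp U$ is complex symmetric and has norm at most one. By Takagi's
factorization \citep[Section~4.4]{HJ12}, it equals
$O^\tsp\operatorname{diag}(s_1,\dots,s_q)O$ with $O$ unitary and $s_j\in[0,1]$.
Since $Og$ is distributed as $g$, the variable $|Ug|^2_\omega$ is distributed as
$W_u$ with $u_j=\{1+\omega+(1-\omega)s_j\}/2$. This proves (i).

For (ii), it is enough to show that $\pr(W_u>x)$ is nondecreasing in each $u_j$
when $x\ge q(1+\omega)+2$. Fix $j$, put $u_j'=1+\omega-u_j\le u_j$, and let
$\mathcal L(t)=\E e^{-tW_u}$. The Laplace transform of $x\mapsto\pr(W_u>x)$ is
$\{1-\mathcal L(t)\}/t$, and its derivative in $u_j$ is
\[
 \frac{\mathcal L(t)}{1+2u_jt}-\frac{\mathcal L(t)}{1+2u_j't}
 =-2(u_j-u_j')\,\frac{t\,\mathcal L(t)}{(1+2u_jt)(1+2u_j't)} .
\]
Let $h$ be the density of $W_u+u_j\chi^2_2+u_j'\chi^2_2$, with independent terms.
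Its characteristic function decays like $|t|^{-q-2}$, so $h$ has a bounded
continuous derivative on $\R$, and $h(0)=0$. Inverting the transform yields
\begin{equation}\label{eq:deriv}
 \frac{\partial}{\partial u_j}\pr(W_u>x)=-2(u_j-u_j')\,h'(x).
\end{equation}

The density $h$ is that of a sum $\sum_l w_l\chi^2_1$ with independent terms, where
$w_l\in[\omega,1]$ and $\bar w=\sum_lw_l=(q+2)(1+\omega)$. Such a law is
self-decomposable, and self-decomposable laws are unimodal \citep{Yamazato78}. By
\eqref{eq:deriv}, it remains to show that a mode $x_0$ is at most
$q(1+\omega)+2$. Let $\phi(y)=\frac12\sum_le^{-y/(2w_l)}$, so that
$\int_0^\infty\phi=\bar w$ and $0\le-\phi'\le\phi/(2\omega)$. Comparing Laplace
transforms gives
\[
 xh(x)=\int_0^\infty h(x-y)\phi(y)\,\dd y .
\]
Differentiate this identity at $x_0$, where $h'$ vanishes, and integrate by parts.
Since $h(x_0)\ge h(x_0-y)$, we obtain
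\begin{align*}
 h(x_0)&=\int_0^\infty\{h(x_0)-h(x_0-y)\}\{-\phi'(y)\}\,\dd y\\
 &\le\frac1{2\omega}\int_0^\infty\{h(x_0)-h(x_0-y)\}\phi(y)\,\dd y
 =\frac{\bar w-x_0}{2\omega}\,h(x_0).
\end{align*}
Thus $x_0\le\bar w-2\omega=q(1+\omega)+2$, as required.
\end{proof}

We now verify the values of $c_\alpha(0)$ and $c_\alpha(1)$ stated after
\eqref{eq:c}. It suffices to show that $\rho_j=\pr(\chi^2_j>j+2)$ exceeds $0.08$
for all $j\ge1$. Let $h_j$ be the $\chi^2_j$ density. Then
$\pr(\chi^2_{j+2}>x)=\pr(\chi^2_j>x)+2h_{j+2}(x)$, and $h_{j+2}$ decreases on
$[j,\infty)$. Therefore
\[
 \rho_{j+2}=\rho_j+2h_{j+2}(j+2)-\int_{j+2}^{j+4}h_{j+2}(x)\,\dd x\ge\rho_j .
\]
The claim follows from $\rho_1>0.083$ and $\rho_2=e^{-2}$.

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Let $Z_n=X_n+i\hat\Sigma_n^{1/2}G_2$. By the almost sure representation theorem,
we may assume that $Z_n-\mu_n\to\Sigma^{1/2}G$ and $\hat\Sigma_n\to\Sigma$ almost
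surely. Let $T_n^*$ be \eqref{eq:T} computed from $\mu_n+\Sigma^{1/2}G$, $\Sigma$,
$V_n$ and $\omega_n$. A real matrix acts separately on real and imaginary parts,
and $|\cdot|_\omega\le|\cdot|$, so
\[
 T_n^{1/2}\le\|\hat\Sigma_n^{-1/2}\Sigma^{1/2}\|
 \bigl\{(T_n^*)^{1/2}+|\Sigma^{-1/2}(Z_n-\mu_n)-G|\bigr\}.
\]
Since $T_n^*\le|G|^2$, this gives $T_n\le T_n^*+o_p(1)$. Each $W_u$ contains an
independent term $u_1\xi_1^2$ with $u_1\ge1/2$, and $\xi_1^2$ has a decreasing
density. Hence $H_\omega(x-\veps)\le H_\omega(x)+\pr(\chi^2_1\le2\veps)$ for all
$x$, $\omega$ and $\veps>0$. By Theorem~\ref{thm:level},
\[
 \limsup_n\pr\{T_n>c_\alpha(\omega_n)\}\le\alpha+\pr(\chi^2_1\le2\veps),
\]
and we let $\veps\to0$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:power}}\label{app:power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We suppress the index $n$ and work on the event $\{G\in B\}$, whose probability
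tends to one. Because $\omega\le1$, we have $\eta\to0$ and $R\to\infty$. The domain
of $g$ is convex, so $g$ is $\eta$-Lipschitz.

For $z\in B$, the map $t\mapsto g(tz)$ is holomorphic near the closed unit disc,
so the average of $g(e^{it}z)$ over $t\in[0,2\pi]$ is $g(0)=0$. The law of $G$ given
$G\in B$ is invariant under multiplication by $e^{it}$. Hence
$\E\{g(G)\mid G\in B\}=0$. A standard normal law conditioned on a convex set gives
variance at most $\eta^2$ to every real $\eta$-Lipschitz function \citep{BL76}.
Applying this to the $2q$ real coordinates of $g$ gives
$\E\{|g(G)|^2\mid G\in B\}\le2q\eta^2$. Thus
\begin{equation}\label{eq:y}
 y:=\delta+LG+g(G)=\delta+LG+o_p(1).
\end{equation}
For $|w|<R$, Assumption~\ref{as:flat} says that $Z-w\in V$ if and only if
\begin{equation}\label{eq:member}
 Lw=y+g(G-w)-g(G).
\end{equation}

For a lower bound, suppose $Z-w\in V$ and $|w|_\omega<R\omega^{1/2}$. Then
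$|w|\le\omega^{-1/2}|w|_\omega<R$, so \eqref{eq:member} holds. Since $L$ is real
and has norm one, $|y|_\omega\le|w|_\omega+\eta|w|\le
(1+\eta\omega^{-1/2})|w|_\omega$. Therefore
\begin{equation}\label{eq:lower}
 T_\omega^{1/2}\ge\min\bigl\{R\omega^{1/2},\
 |y|_\omega/(1+\eta\omega^{-1/2})\bigr\}.
\end{equation}
If $|\delta|\to\infty$, the right side diverges in probability, because $\delta$
is real. As $c_\alpha(\omega)\le c_\alpha(1)$, the last claim follows.

Now let $\delta$ be bounded, so that $|y|/(1-\eta)<R$ with probability tending to
one. On that event, $u\mapsto y+g(G-L^\tsp u)-g(G)$ is a contraction of the closed
ball of radius $|y|/(1-\eta)$ in $\C^q$. If $u$ is its fixed point, then
$w=L^\tsp u$ solves \eqref{eq:member}, and
\begin{equation}\label{eq:upper}
 T_\omega^{1/2}\le|L^\tsp u|_\omega=|u|_\omega
 \le|y|_\omega+\eta|y|/(1-\eta).
\end{equation}
Combining \eqref{eq:y}, \eqref{eq:lower} and \eqref{eq:upper} gives
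$T_\omega=|\delta+LG|^2_\omega+o_p(1)$, which is the stated expansion. The limit
of the power follows because $LG_1\sim\rN_q(0,I_q)$ and
$c_\alpha(\omega)\to\chi^2_{q,1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $M_n=(F_nF_n^\tsp)^{-1/2}$, which is real and has norm at most $K$. Put
$L_n=M_nF_n$, $\delta_n=n^{1/2}M_nf_n(\theta_n)$ and
\[
 g_n(z)=n^{1/2}M_n\{f_n(\theta_n+n^{-1/2}z)-f_n(\theta_n)\}-L_nz .
\]
Then $g_n(0)=0$ and $\|g_n'(z)\|\le K^2n^{-1/2}|z|$ for $|z|<n^{1/2}/K$. Take
$R_n=n^{1/4}$, and let $B_n$ be the open ball of radius $(2p)^{1/2}+R_n$. Since
$|G|$ has mean at most $(2p)^{1/2}$ and variance at most one,
$\pr(G\in B_n)\to1$. As $(2p)^{1/2}+2R_n=o(n^{1/2})$, the representation in
Assumption~\ref{as:flat} holds for large $n$ with
$\eta_n=K^2n^{-1/2}\{(2p)^{1/2}+2R_n\}$. Finally, $\omega_n\ge n^{-1/3}$ gives
$R_n^2\omega_n\ge n^{1/6}$ and
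$\eta_n^2/\omega_n=O\{(p/n)^{2/3}+n^{-1/6}\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
The coverage statement is Theorem~\ref{thm:level}(i), since $H_1(x)=e^{-x/2}$ when
$q=1$. For the width we use the pointwise bound of \citet{Bargmann61}. Let
$\tilde G$ be an independent copy of $G$. If $h(w)=\sum_\nu h_\nu w^\nu$ is entire,
orthogonality of monomials under rotations of the coordinates gives
\begin{equation}\label{eq:fock}
 \E|h(\tilde G)|^2=\sum_\nu|h_\nu|^2\,2^{|\nu|}\nu! .
\end{equation}
The Cauchy--Schwarz inequality then yields
$|h(w)|^2\le e^{|w|^2/2}\,\E|h(\tilde G)|^2$. Every $\psi\in C(\alpha)$ equals
$f(Z+w)$ for some $w$ with $|w|^2\le2\log(1/\alpha)$. Applying the bound to
$h(w)=f(Z+w)-f(\mu)$, conditionally on $Z$, we get
\[
 \E\sup_{\psi\in C(\alpha)}\{\psi-f(\mu)\}^2
 \le\alpha^{-1}\,\E|f(\mu+G+\tilde G)-f(\mu)|^2 .
\]
Because $G+\tilde G$ is distributed as $2^{1/2}G$, the last expectation is $v(2)$
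by \eqref{eq:fock}. For a polynomial of degree $d$, only terms with $|\nu|\le d$
appear in $v$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sphere}}\label{app:sphere}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Along any sequence of the alternatives, Corollary~\ref{cor:regular} applies to
$f(\theta)=\theta^\tsp\theta-1$, and $|\delta_n|\to|\delta|$. Part (i) now follows
from Theorem~\ref{thm:power}. For the other parts, write
\begin{equation}\label{eq:norm}
 |X|^2=(n^{1/2}+\delta+\xi)^2+S,
\end{equation}
where $\xi\sim\rN(0,1)$ and $S\sim\chi^2_{p-1}$ are independent.

In (ii), $T^{\mathrm r}=(|X|-n^{1/2})^2$. Let $t_n=(n+p)^{1/2}-n^{1/2}$, which
diverges because $p^2/n\to\infty$. By \eqref{eq:norm} and $p/n\to0$, we have
$(T^{\mathrm r})^{1/2}=t_n+\delta+\xi+o_p(1)$. Let $\Phi$ be the standard normal
distribution function and $z_{1-\alpha}$ its $(1-\alpha)$-quantile. A critical
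value $c_n$ of level $\alpha$ must satisfy
$\liminf_n(c_n^{1/2}-t_n)\ge z_{1-\alpha}$. The limiting power is then at most
$1-\Phi(z_{1-\alpha}-\delta)$, which is below $\alpha$ for $\delta<0$.

In (iii), averaging a test over rotations of $X$ preserves its level and does not
lower its minimum power on any sphere. We may therefore assume the test is a
function of $Q=(|X|^2-n-p)/(4n+2p)^{1/2}$. By \eqref{eq:norm}, $Q$ is a sum of two
independent terms. The one involving $S$ converges in total variation to a
nondegenerate normal law, by Scheff\'e's lemma, and the other converges in
distribution. Hence $Q$ converges in total variation, and its limit is
$\rN(\delta',1)$ with $\delta'=\delta(1+\kappa/2)^{-1/2}$. This holds also with
$0$ or $-\delta$ in place of $\delta$. Up to $o(1)$, the test thus has level
$\alpha$ for $\rN(0,1)$ and the same powers against $\rN(\pm\delta',1)$ as against
the two spheres. By the Neyman--Pearson lemma, the average of these two powers is
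maximized by the symmetric two-sided test, whose power is $\beta_1(\delta')$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:iv}}\label{app:iv}

\begin{proof}[Proof of Proposition~\ref{prop:iv}]
Put $s=\sigma_m(\mu_n)$ and $\omega_n=(k/s^2)^{1/3}$, so that $s\to\infty$ and
$\omega_n\to0$. Real orthogonal transformations of the rows and columns preserve
$V$, singular values and the eigenvalues of $\Sigma$. We may therefore assume
\[
 \mu_n=\begin{pmatrix}\Lambda&0\\0&b_n\end{pmatrix},
\]
where $\Lambda$ is an $m\times m$ diagonal matrix with entries at least $s$. For
$z\in\C^p$, let $E(z)$ be the matrix whose vectorization is $\Sigma^{1/2}z$,
partitioned in the same way. Then $\|E(z)\|\le K^{1/2}|z|$ and $Z=\mu_n+E(G)$.

We verify Assumption~\ref{as:flat} in the coordinate $z$. Let $R_n=s^{1/2}$ and
\[
 B_n=\{z:\|E(z)\|<4K^{1/2}(k^{1/2}+R_n)\},
\]
which is open, convex and circled. A standard normal matrix with at most $k$ rows
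and columns has norm at most $2k^{1/2}+R_n$ with probability at least
$1-e^{-R_n^2/2}$ \citep[Theorem~II.13]{DS01}. Applying this and Anderson's
inequality to the real and imaginary parts of $E(G)$ gives $\pr(G\in B_n)\to1$.

On $B_n+\{w:|w|<R_n\}$ we have $\|E\|=O(k^{1/2}+R_n)=o(s)$. For large $n$,
$\Lambda+E_{11}$ is therefore invertible there, with inverse of norm at most
$2/s$. The matrix $\mu_n+E$ belongs to $V$ exactly when its Schur complement
vanishes, that is, when
\[
 b_n+E_{22}-E_{21}(\Lambda+E_{11})^{-1}E_{12}=0 .
\]
Set $\delta_n=\Omega_n^{-1/2}b_n$, $L_nz=\Omega_n^{-1/2}E_{22}$ and
$g_n(z)=-\Omega_n^{-1/2}E_{21}(\Lambda+E_{11})^{-1}E_{12}$. The matrix $L_n$ is
real, and $L_nL_n^\tsp=I_q$ by the definition of $\Omega_n$. Since
$\|\Omega_n^{-1/2}\|\le K^{1/2}$, the product rule gives
\[
 \|g_n'(z)\|\le K\bigl(4\|E\|/s+4\|E\|^2/s^2\bigr)=O\{(k^{1/2}+R_n)/s\}.
\]
With this bound as $\eta_n$, we have
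$\eta_n^2/\omega_n=O\{\omega_n^2+(s\omega_n)^{-1}\}$ and
$R_n^2\omega_n=s\omega_n=(ks)^{1/3}\to\infty$. Assumption~\ref{as:flat} thus holds
for both weights $\omega_n/2$ and $2\omega_n$. By Theorem~\ref{thm:power}, both
$T_{\omega_n/2}$ and $T_{2\omega_n}$ converge in distribution to
$\chi^2_q(\delta^2)$.

It remains to compare $D$ with these statistics. Call $a\in V$ near if
$|\Sigma^{-1/2}\operatorname{vec}(X-\re a)|\le c_\alpha(1)^{1/2}+1$. At any other
point, the expression minimized in $D$ exceeds one. Because
$\|X-\mu_n\|=O_p(k^{1/2})$, Weyl's inequality gives $\sigma_m(\re a)/s\to1$ in
probability, uniformly over near points. With probability tending to one, all near
points therefore have $\omega(a)\in[\omega_n/2,2\omega_n]$. On that event,
monotonicity of $|\cdot|_\omega$ and $c_\alpha(\omega)$ in $\omega$ shows that
\[
 T_{\omega_n/2}>c_\alpha(2\omega_n)\ \Longrightarrow\ D>0,\qquad
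 T_{2\omega_n}<c_\alpha(\omega_n/2)\ \Longrightarrow\ D<0 .
\]
Both critical values tend to $\chi^2_{q,1-\alpha}$, so
$\pr(D>0)\to\beta_q(\delta)$.
\end{proof}

\end{document}
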